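\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\bz}{{\bar z}}
\newcommand{\cD}{\overline{D}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Complete bounded biminimal surfaces]{Complete bounded biminimal surfaces in three-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Biminimal immersions, Chen's conjecture, Calabi--Yau problem}
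\subjclass{58E20, 53C42}

\begin{abstract}
Biminimal immersions are the critical points, for normal variations, of the bienergy plus $\lambda$ times the energy. When $\lambda\geq0$ and the ambient curvature is non-positive, complete ones have been conjectured to be minimal. We show that this fails in codimension one. For every $\lambda\geq 0$, any neighbourhood of any round sphere of $\R^3$ or $\Hy^3$ contains a complete biminimal surface with positive and bounded mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

The bienergy $E_2(f)=\frac12\int|\tau(f)|^2$, which goes back to Eells and Sampson, measures how far a map $f$ is from being harmonic. Its critical points are the biharmonic maps. Their equation $\tau_2(f)=0$ was computed by Jiang~\cite{Jia}, who showed that, from a closed manifold to a non-positively curved one, it has only harmonic solutions. Chen's conjecture~\cite{Che} predicts a local counterpart: biharmonic submanifolds of Euclidean space should be minimal. This has recently been proved for hypersurfaces by Fu, Hong and Yang~\cite{FHY}, and for surfaces by Wang~\cite{Wan}.

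These local theorems use both the tangent and the normal parts of $\tau_2$. The classical global ones use the normal part only, so they belong to a wider theory, introduced by Loubeau and Montaldo.

\begin{definition}[\cite{LM}]
Let $\lambda\in\R$. An isometric immersion $f$ is {\em $\lambda$-biminimal} if $[\tau_2(f)-\lambda\tau(f)]^{\perp}=0$, that is, if it is critical for $E_2+\lambda E$ under normal variations, $E$ being the energy.
\end{definition}

Consider a hypersurface $M^m$ in a space of constant curvature $-k$, with shape operator $A$ and mean curvature $H=\frac1m\tr A$. With the sign convention $\Delta=\operatorname{div}\operatorname{grad}$, it is $\lambda$-biminimal if and only if
\begin{equation}\label{bimin}
\Delta H=(|A|^2+mk+\lambda)H .
\end{equation}
For $k,\lambda\geq0$ this gives $\Delta H^2\geq 2mH^4$, and a maximum principle at infinity forces $H=0$ whenever one is available. Extending a theorem of Akutagawa and Maeta~\cite{AM} on biharmonic submanifolds, Maeta obtained:

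\begin{theorem}[\cite{Ma1,Ma2}]\label{maeta}
For $\lambda\geq0$, a properly immersed $\lambda$-biminimal submanifold of a Euclidean or hyperbolic space is minimal.
\end{theorem}

The same conclusion holds for complete submanifolds with Ricci curvature bounded from below, by the Omori--Yau principle. Integrability and growth conditions can also replace properness; see Nakauchi and Urakawa~\cite{NU}, Wheeler~\cite{Whe} and Luo~\cite{Luo}. It was thus expected that completeness alone would do:

\begin{conjecture}[cf.~\cite{Luo}]\label{conj}
For $\lambda\geq0$, a complete $\lambda$-biminimal submanifold of a manifold of non-positive curvature is minimal.
\end{conjecture}

We settle this question for surfaces of codimension one in the non-positively curved space forms. The answer is negative, even among bounded surfaces of bounded mean curvature.

\begin{theorem}\label{main}
Let $N$ be $\R^3$ or $\Hy^3$, let $\lambda\geq0$ and $\eta>0$, and let $\Sigma\subset N$ be a geodesic sphere of mean curvature $h>0$. There is a complete $\lambda$-biminimal immersion of the open disc into $N$ whose image lies within distance $\eta$ of $\Sigma$, and whose mean curvature satisfies $0<H<h+\eta$.
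\end{theorem}

\begin{corollary}\label{hyp}
For every $m\geq2$ and $\lambda\geq0$, there is a complete $\lambda$-biminimal hypersurface of $\R^{m+1}$, diffeomorphic to $\R^m$, with nowhere vanishing mean curvature.
\end{corollary}

More generally, we approximate biminimal discs by complete ones (Theorem~\ref{approx}). None of these examples is biharmonic, so Chen's conjecture is not affected.

The difficulty specific to codimension one is the term $|A|^2$ in~\eqref{bimin}. A complete bounded disc carries a great deal of curvature, which tends to make $H$ grow, whereas $H$ has to remain finite. Our remedy is to put this curvature on sets of very small capacity, which the equation hardly detects. The construction has three stages:
\begin{enumerate}
\item A biminimal disc is replaced by a complete {\em branched} one, by multiplying its differential by the square of a lacunary series and correcting the error.
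\item On a compact subdisc, the branch points are opened into very small necks.
\item These two operations are repeated, and one passes to the limit.
\end{enumerate}

Several ingredients are borrowed. Successive approximation on discs of growing intrinsic radius is the scheme of Nadirashvili~\cite{Nad} for complete bounded minimal surfaces, which followed Jorge and Xavier~\cite{JX} and Jones~\cite{Jon}. Lacunary series were used to make minimal surfaces complete by Brito~\cite{Bri}. The spinor representation is that of Konopelchenko and Taimanov (see~\cite{Tai}), and the negligibility of sets of small capacity is familiar from Rauch and Taylor~\cite{RT}.

\section{The equations}

Throughout, $k\in\{0,1\}$, $\varrho(x)=1+kx_3$, and $N=\{x\in\R^3:\varrho>0\}$ carries the metric $\varrho^{-2}|dx|^2$, of curvature $-k$. We fix $\lambda\geq0$ and put $\mu=\lambda+2k\geq0$. We write $D_r=\{|z|<r\}\subset\C$ and $D=D_1$.

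Let $f$ be a conformal immersion with metric $e^{2u}|dz|^2$, unit normal $\nu$ and Hopf coefficient $Q=\langle\nabla_zf_z,\nu\rangle$. Then $|A|^2=2H^2+8|Q|^2e^{-4u}$, and~\eqref{bimin} reads
\begin{equation}\label{Hz}
H_{z\bz}=\Big(2|Q|^2e^{-2u}+\tfrac14(2H^2+\mu)e^{2u}\Big)H .
\end{equation}

We need two descriptions of such surfaces. The first uses spinors. For $\Psi=(a,b)\in\C^2$, set $\sigma\Psi=(-\bar b,\bar a)$ and
\begin{align*}
S(\Psi)&=\Big(\tfrac12(a^2-b^2),\ \tfrac i2(a^2+b^2),\ ab\Big),\\
n(\Psi)&=|\Psi|^{-2}\big(-2\operatorname{Re}(a\bar b),\ 2\operatorname{Im}(a\bar b),\ |a|^2-|b|^2\big),\\
F(\Psi,H)&=\tfrac12H|\Psi|^2\sigma\Psi-\tfrac k2\big(|b|^2\bar b,\ |a|^2\bar a\big).
\end{align*}
The map $S$ is a double covering of the punctured null cone of $\C^3$, with $|S|^2=\frac12|\Psi|^4$. The vector $n$ is a real unit vector orthogonal to $S$, and
$$dS_\Psi(\Psi)=2S,\qquad dS_\Psi(\sigma\Psi)=|\Psi|^2n,\qquad\det(\Psi,\sigma\Psi)=|\Psi|^2 .$$

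\begin{proposition}\label{spin}
The formula $f_z=\varrho(f)S(\Psi)$ puts the conformal immersions $f$ of a disc into $N$, with $f(0)$ prescribed, in correspondence with the nowhere vanishing solutions $\pm\Psi$ of $\Psi_\bz=F(\Psi,H)$, $H$ real. The function $H$ is the mean curvature for the normal $\nu=\varrho\, n(\Psi)$, and
$$e^u=|\Psi|^2,\qquad Q=\det(\Psi,\Psi_z).$$
\end{proposition}

\begin{proof}
Let $k=0$ and write $\Psi_\bz=\alpha\Psi+\beta\sigma\Psi$. Then $S(\Psi)_\bz=2\alpha S+\beta|\Psi|^2n$. This is real, that is, $S(\Psi)$ is the $z$-derivative of a real map, if and only if $\alpha=0$ and $\beta$ is real. Comparing with $f_{z\bz}=\frac12He^{2u}n$ gives $\beta=\frac12H|\Psi|^2$. Decomposing $\Psi_z$ in the same way gives $Q$.

For $k=1$, the Euclidean spinor of $f$ is $\sqrt\varrho\,\Psi$. The Euclidean mean curvature is $(H-n_3)/\varrho$, the Euclidean Hopf coefficient is $\varrho Q$, and $(\log\varrho)_z=ab$. Hence
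$$\Psi_\bz=\tfrac12(H-n_3)|\Psi|^2\sigma\Psi-\tfrac12\overline{ab}\,\Psi=F(\Psi,H).$$
Conversely, this equation makes $(ab)_\bz=\frac12H(|a|^4-|b|^4)-\frac12(|a|^4+|b|^4)$ real. So we can first integrate $(\log\varrho)_z=ab$, and then apply the case $k=0$ to $\sqrt\varrho\,\Psi$.
\end{proof}

The proof also shows that $f$ depends continuously on $\Psi$ for uniform convergence, even if $\Psi$ has zeros.

Put $P(\Phi)=2|\det(\Phi,\Phi_z)|^2/|\Phi|^4$. For any function $\psi$,
\begin{equation}\label{homog}
F(\psi\Phi,H)=\psi\bar\psi^2F(\Phi,H),\qquad P(\psi\Phi)=P(\Phi)\quad\text{where }\psi\neq0 .
\end{equation}
Given a holomorphic function $\psi\not\equiv0$, we consider the system
\begin{equation}
\Phi_\bz=\bar\psi^2F(\Phi,H),\qquad
H_{z\bz}=\Big(P(\Phi)+\tfrac14(2H^2+\mu)|\psi\Phi|^4\Big)H ,\tag{$E_\psi$}
\end{equation}
in which $\Phi$ is always required to vanish nowhere. The solutions of $(E_1)$ are exactly the conformal $\lambda$-biminimal immersions. A solution of $(E_\psi)$ defines, through $\Psi=\psi\Phi$, a {\em branched} surface $f$, which is a $\lambda$-biminimal immersion outside the zeros of $\psi$.

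We will use the following standard facts on systems which are elliptic in the sense of Douglis and Nirenberg~\cite[Ch.~6]{Mor}. Smooth solutions of a real analytic nonlinear system are real analytic. So are distribution solutions of a homogeneous linear system with real analytic coefficients.

\begin{lemma}\label{reg}
A solution of $(E_\psi)$ of class $W^{1,6}_{loc}\times W^{2,3}_{loc}$ is real analytic. If $(\Psi_j,H_j)$ solve $(E_1)$, the $H_j$ are uniformly bounded, and $\Psi_j$ converges locally uniformly to a nowhere vanishing $\Psi$, then $(\Psi_j,H_j)$ converges smoothly on compact sets to a solution $(\Psi,H)$.
\end{lemma}

\begin{proof}
Suppose that $|\Phi|$, $|\Phi|^{-1}$ and $|H|$ are locally bounded. The first equation bounds $\Phi$ in $W^{1,6}_{loc}$, so $P(\Phi)$ is bounded in $L^3_{loc}$. The second then bounds $H$ in $W^{2,3}_{loc}\subset C^{1,1/3}_{loc}$, and Schauder estimates bound all derivatives. Analyticity follows because the system is elliptic, with orders $1$ in $\Phi$ and $2$ in $H$ and a triangular symbol. Finally, the first equation determines $H$ from $\Psi$, so there is no need to extract a subsequence.
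\end{proof}

The second description uses the Gauss and Codazzi equations. For $\varphi=\psi^2$, consider the following system, with $v,H$ real and $q$ complex:
\begin{equation}
\begin{aligned}
v_{z\bz}&=|q|^2e^{-2v}-\tfrac14(H^2-k)|\varphi|^2e^{2v},\\
q_\bz&=\tfrac12\bar\varphi\, e^{2v}H_z,\\
H_{z\bz}&=\Big(2|q|^2e^{-2v}+\tfrac14(2H^2+\mu)|\varphi|^2e^{2v}\Big)H .
\end{aligned}\tag{$G_\varphi$}
\end{equation}
Where $\varphi\neq0$, these are the Gauss equation, the Codazzi equation and~\eqref{Hz}, written for $e^u=|\varphi|e^v$ and $Q=\varphi q$. So a solution of $(E_\psi)$ gives one of $(G_\varphi)$, with $e^v=|\Phi|^2$ and $q=\det(\Phi,\Phi_z)$. Conversely:

\begin{proposition}\label{bonnet}
A smooth solution $(v,q,H)$ of $(G_\varphi)$ on a disc comes from a solution $(\Phi,H)$ of $(E_\psi)$. Once a frame is fixed at $z=0$, the maps $\Phi$ and $f$ depend continuously on $(\psi,v,\nabla v,q,H)$ for locally uniform convergence.
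\end{proposition}

\begin{proof}
We look for $f$ and an orthonormal frame $(e_1,e_2,\nu)$ along $f$ such that $\e=\frac12(e_1-ie_2)$ satisfies
$$f_z=\varphi e^v\e,\qquad \nabla_z\e=v_z\e+qe^{-v}\nu,\qquad\nabla_\bz\e=-v_\bz\e+\tfrac12H\bar\varphi e^v\nu .$$
The orthonormal frame bundle of $N$ is its isometry group, so these equations prescribe a smooth one-form with values in the Lie algebra of that group. Where $\varphi\neq0$, they are the structure equations of a surface, and the Maurer--Cartan equation of the form consists of the Gauss and Codazzi equations. By continuity it holds everywhere, so the frame exists.

Define $\Phi$ by $\varrho S(\Phi)=e^v\e$, the initial frame being oriented so that $\nu=\varrho\,n(\Phi)$. Outside the zeros of $\psi$, the spinor of $f$ is $\psi\Phi$. Hence $(E_\psi)$ holds there, and everywhere by continuity. The last assertion is continuous dependence for ordinary differential equations.
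\end{proof}

\begin{example}\label{local}
For $\varphi=1$ and real unknowns depending only on $\operatorname{Re}z$, the system $(G_1)$ is a regular system of ordinary differential equations. So there are $\lambda$-biminimal immersions of small discs with any prescribed value of $H(0)$.
\end{example}

Where $H>k$, the {\em mean curvature sphere} of $f$ is the geodesic sphere with centre $c=\exp_f(r(H)\nu)$ and radius $r(H)$. Here $r(H)=1/H$ if $k=0$, and $\coth r(H)=H$ if $k=1$. This sphere passes through the point $f$, and it is defined at branch points too. By the formula for Jacobi fields, up to parallel transport,
$$dc(X)=-s\,(A-H)X+d(r(H))(X)\,\nu ,$$
where $s=r(H)$ if $k=0$ and $s=\sinh r(H)$ if $k=1$. Therefore, as long as $H$ stays in a compact subset of $(k,\infty)$,
\begin{equation}\label{centre}
|\nabla c|\leq C\big(|q|e^{-v}+|\nabla H|\big).
\end{equation}
Here and below, gradients are taken for the flat metric of the disc.

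We impose no boundary conditions, so our linearised equations have no cokernel. This rests on a classical duality argument, as in Malgrange~\cite{Mal}.

\begin{lemma}\label{dense}
Let $\mathcal L$ be a determined linear system, elliptic in the sense of Douglis and Nirenberg, with real analytic coefficients near $\cD$. Let $Y$ be a Banach space in which the smooth right-hand sides on $\cD$ embed continuously and densely. Then $\mathcal L\,C^\infty(\cD)$ is dense in $Y$.
\end{lemma}

\begin{proof}
A functional on $Y$ which annihilates $\mathcal L\,C^\infty(\cD)$ defines a distribution $T$ supported in $\cD$, with $\mathcal L^tT=0$ on a larger disc. Since $\mathcal L^t$ is elliptic, $T$ is analytic. It vanishes outside $\cD$, so it is zero, and so is the functional.
\end{proof}

\section{The complete branched surfaces}

For a spinor $\Psi$, possibly with zeros, put
$$L(\Psi,r)=\int_0^r\min_{|z|=\rho}|\Psi(z)|^2\,d\rho .$$
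This is a lower bound for the length, in the metric $|\Psi|^4|dz|^2$, of any path from $0$ to the circle $|z|=r$. It is continuous for uniform convergence.

On $D$, let $\delta=1-|z|$ and $\ell=e-\log\delta$, and introduce the weights
$$\omega=\frac1{\delta\,\ell\,(\log\ell)^{3/4}},\qquad\omega_*=\frac1{\delta\,\ell\,(\log\ell)^{3/2}} .$$
Both are bounded below by a positive constant and tend to infinity at $\partial D$. Moreover $\omega_*=o(\omega)$, and $\omega_*$ is integrable along the radii, while $\omega$ is not.

Let $X$ be the space of continuous functions on $D$ which are $o(\omega)$ at $\partial D$, with norm $\sup|\cdot|/\omega$. Let $Y$ be defined in the same way with $\omega^2$. Multiplication is bounded from $X\times X$ to $Y$, and $C^\infty(\cD)$ is dense in $Y$.

\begin{lemma}\label{green}
For $y\in Y$, let $Gy$ be the Green potential, so that $(Gy)_{z\bz}=y$ in $D$ and $Gy=0$ on $\partial D$. Then
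$$|Gy|\leq C\|y\|_Y\,\delta\omega_*,\qquad|\nabla Gy|\leq C\|y\|_Y\,\omega_* .$$
\end{lemma}

\begin{proof}
Let $b$ be the radial solution of $-4b_{z\bz}=\omega^2$ which vanishes on $\partial D$. Then $0\leq-b'(r)\leq\int_0^r\omega^2\leq C\delta\omega^2$, so
$$b\leq C\int_\ell^\infty\frac{dt}{t^2(\log t)^{3/2}}\leq C\delta\omega_* .$$
Since $|Gy|\leq4\|y\|_Y\,b$, this is the first bound. The interior gradient estimate on the disc of centre $z$ and radius $\delta/2$ then gives $|\nabla Gy|\leq C\|y\|_Y(\omega_*+\delta\omega^2)$, and $\delta\omega^2\leq\omega_*$.
\end{proof}

\begin{lemma}\label{lacunary}
Let $n_j=10^{6j}$, $a_j=\big(n_j/(j\log j)\big)^{1/2}$ and
$$\xi(z)=\sum_{j\geq2}a_jz^{n_j},\qquad\psi_t=1+t\xi .$$
Then $\psi_t^2\in X$, and $\psi_t^2\to1$ in $X$ as $t\to0$. For every $t>0$,
$$\int_0^1\min_{|z|=\rho}|\psi_t|^2\,d\rho=\infty .$$
\end{lemma}

\begin{proof}
We have $500\leq a_{j+1}/a_j\leq1000$. If $1/n_{j+1}\leq\delta\leq1/n_j$, then $\ell$ is comparable to $j$, and
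$$|\xi|\leq\sum_{i\leq j+1}a_i+\sum_{i>j+1}a_ie^{-n_i/n_{j+1}}\leq2a_{j+1}.$$
Hence $|\xi|^2\leq C/(\delta\ell\log\ell)=o(\omega)$. So $\xi$ and $\xi^2$ belong to $X$, which proves the first assertion.

On the annulus $1/n_j\leq\delta\leq2/n_j$, the $j$-th term has modulus at least $a_j/8$. The earlier terms add up to at most $a_j/499$, and the later ones to at most $a_j\sum_{i\geq1}10^{3i}\exp(-10^{6i})<a_j/500$. Thus $|\xi|\geq a_j/10$ there, and $|\psi_t|\geq ta_j/20$ for large $j$. This annulus contributes at least $t^2/(400\,j\log j)$ to the integral, and these contributions have infinite sum.
\end{proof}

\begin{proposition}\label{complete}
Let $(\Phi_0,H_0)$ solve $(E_1)$ near $\cD$, and let $f_0$ be a corresponding immersion. For small $t>0$, there is a solution $(\Phi_t,H_t)$ of $(E_{\psi_t})$ on $D$ with $L(\psi_t\Phi_t,1)=\infty$ and $f_t(0)=f_0(0)$. As $t\to0$:
\begin{enumerate}
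\item[(i)] $\psi_t\Phi_t\to\Phi_0$ and $f_t\to f_0$ locally uniformly, and $H_t\to H_0$ uniformly on $D$;
\item[(ii)] if $H_0>k$ for $s\leq|z|\leq1$, the centres $c_t$ of the mean curvature spheres converge to $c_0$ uniformly for $s\leq|z|<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_0=(v_0,q_0,H_0)$ be the analytic solution of $(G_1)$ given by $\Phi_0$. Let $\mathbf Y$ be the space of triples $y=(y_1,y_2,y_3)$ of elements of $Y$, with $y_1,y_3$ real, and put
$$\Gamma y=(Gy_1,\ \partial_zGy_2,\ Gy_3).$$
We look for a solution of $(G_\varphi)$ of the form $w=w_0+\Gamma y+g$. Here $g$ lies in a finite-dimensional space $V$ of smooth triples on $\cD$, to be chosen below.

Let $\mathcal A(y,g,\varphi)$ be the difference between the left and right sides of $(G_\varphi)$ at $w$, for any $\varphi\in X$. The left side is $y$ plus a smooth function on $\cD$. By Lemma~\ref{green}, $v$ and $H$ are bounded, while $q$ and $H_z$ belong to $X$. Each term on the right is a polynomial in $H$ and $e^{\pm2v}$, multiplied by two elements of $X$. Hence $\mathcal A:\mathbf Y\times V\times X\to\mathbf Y$ is smooth, and $\mathcal A(0,0,1)=0$.

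The derivative of $\mathcal A$ with respect to $(y,g)$ at this point is
$$(y,g)\longmapsto y+Ky+\mathcal Lg .$$
Here $\mathcal L$ is the linearisation of $(G_1)$ at $w_0$, and $K$ is the composition of $\Gamma$ with the lower order terms of $\mathcal L$. These terms have bounded coefficients and involve only the variations of $v$, $q$, $H$ and $H_z$. For $\|y\|\leq1$, the functions $Ky$ are therefore uniformly $O(\omega)$. They are also locally equicontinuous, by interior estimates. Since $\omega/\omega^2\to0$ at $\partial D$, the operator $K$ is compact.

So $1+K$ has closed range of finite codimension. The system $\mathcal L$ is elliptic, with orders $(2,1,2)$ and a diagonal symbol. By Lemma~\ref{dense}, we can choose $V$ so that the derivative is onto, and it is then a surjective Fredholm operator.

The implicit function theorem and Lemma~\ref{lacunary} now give, for small $t$, a solution $w_t=(v_t,q_t,H_t)$ of $(G_{\psi_t^2})$ with $(y,g)\to0$ as $t\to0$. It is smooth by interior regularity. By Lemma~\ref{green}, $v_t\to v_0$ and $H_t\to H_0$ uniformly, $\nabla v_t\to\nabla v_0$ and $q_t\to q_0$ locally uniformly, and
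\begin{equation}\label{radial}
|q_t|+|\nabla H_t|\leq C\omega_*
\end{equation}
with $C$ independent of $t$.

Proposition~\ref{bonnet}, with the initial frame of $f_0$, provides $\Phi_t$ and $f_t$ and proves (i). As $|\Phi_t|^2=e^{v_t}$ is bounded below, Lemma~\ref{lacunary} gives $L(\psi_t\Phi_t,1)=\infty$.

On the annulus of (ii), $c_t\to c_0$ locally uniformly. By \eqref{centre} and \eqref{radial}, $|\nabla c_t|\leq C\omega_*$ there. Since $\omega_*$ is integrable along the radii, the convergence is uniform.
\end{proof}

\section{The branch points}

To remove a branch point, we replace $\psi\Phi$ by $\psi\Phi+\ep\Xi$, with $\Xi$ transverse to $\Phi$. This creates a neck on which the potential $P$ is very large, so $H$ need not remain uniformly close to its former value. We therefore solve the equation for $H$ separately, by a method which needs no upper bound for $P$.

Take non-negative functions $P\in L^3(D)$, $m\in C(\cD)$ and $B\in W^{2,3}(D)$. Let $\sH(P,m,B)$ be the minimiser of the strictly convex functional
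$$J(H)=\int_D|\nabla H|^2+(4P+\mu m)H^2+mH^4$$
over $B+W^{1,2}_0(D)$. It is the unique solution of
$$H_{z\bz}=\Big(P+\tfrac14(2H^2+\mu)m\Big)H,\qquad H|_{\partial D}=B .$$
By truncation and convexity, for every competitor $H$,
\begin{equation}\label{convex}
0\leq\sH\leq\max_{\partial D}B,\qquad J(H)-J(\sH)\geq\int_D|\nabla(H-\sH)|^2 .
\end{equation}
By the $L^3$ theory, $\sH$ is bounded in $W^{2,3}\subset C^{1,1/3}$ when the data are bounded. The linearised Dirichlet problem has a non-negative potential in $L^3$, so it is invertible. Hence $\sH\in W^{2,3}$ depends smoothly on the data.

\begin{lemma}\label{screen}
Let $Z_\ep\subset D$ be measurable sets which shrink to a finite subset of $D$ as $\ep\to0$. Let $(P,m,B)$ range over a bounded set of data. Let $P_\ep\in L^3$ and $m_\ep\in C(\cD)$ be non-negative and satisfy, uniformly,
$$\|P_\ep-P\|_{L^3(D\setminus Z_\ep)}+\|m_\ep-m\|_\infty\to0 .$$
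Then $\sH(P_\ep,m_\ep,B)-\sH(P,m,B)\to0$ in $W^{1,2}$, uniformly.
\end{lemma}

\begin{proof}
Denote the two minimisers by $H_\ep$ and $H$, and the two functionals by $J_\ep$ and $J$. Both minimisers are uniformly bounded. Points have zero capacity in the plane. So there are Lipschitz functions $0\leq\zeta_\ep\leq1$, equal to $0$ on $Z_\ep$ and to $1$ near $\partial D$, with $\zeta_\ep\to1$ in $W^{1,2}$. Then
$$J(H_\ep)\leq J_\ep(H_\ep)+o(1)\leq J_\ep(\zeta_\ep H)+o(1)\leq J(\zeta_\ep H)+o(1)\leq J(H)+o(1).$$
The first inequality uses $P_\ep\geq0$ and $\int_{Z_\ep}P\leq C|Z_\ep|^{2/3}$. The second is the minimality of $H_\ep$. The third holds because $\zeta_\ep H$ vanishes on $Z_\ep$, and the last because $H$ is bounded in $C^1$. We conclude by~\eqref{convex} and the Poincar\'e inequality.
\end{proof}

\begin{proposition}\label{unbranch}
Let $\psi$ be holomorphic near $\cD$, with no zero on $\partial D$. Let $(\Phi_0,H_0)$ solve $(E_\psi)$ near $\cD$, with $H_0>0$. There is a sequence of solutions $(\Psi_j,H_j)$ of $(E_1)$ on $D$ such that
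$$\Psi_j\to\psi\Phi_0\ \text{ uniformly on }D,\qquad0<H_j\leq\max_{\partial D}H_0+o(1).$$
On compact subsets of $D\setminus\{\psi=0\}$, the pair $(\Psi_j,H_j)$ converges smoothly to $(\psi\Phi_0,H_0)$.
\end{proposition}

\begin{proof}
{\em Step 1: the branched equation.} For $(\Phi,B)$ near $(\Phi_0,H_0)$ in $W^{1,6}\times W^{2,3}$, put
$$\mathcal H(\Phi,B)=\sH\big(P(\Phi),|\psi\Phi|^4,B\big),\qquad\mathcal F(\Phi,B)=\bar\psi^2F\big(\Phi,\mathcal H(\Phi,B)\big).$$
The map $\mathcal F$ is smooth and locally bounded with values in $W^{1,6}$, hence compact with values in $L^6$. By uniqueness, $\mathcal H(\Phi_0,H_0)=H_0$, so $(\Phi_0)_\bz=\mathcal F(\Phi_0,H_0)$. We claim that the linearisation at this point,
$$\Lambda(\dot\Phi,\dot B)=\dot\Phi_\bz-d\mathcal F(\dot\Phi,\dot B),$$
has a bounded right inverse $R:L^6\to W^{1,6}\times W^{2,3}$.

Let $\mathcal C:L^6\to W^{1,6}$ be the Cauchy transform, a right inverse of $\partial_\bz$. The operator $y\mapsto\Lambda(\mathcal Cy,0)$ is a compact perturbation of the identity. It therefore suffices to show that $\Lambda$ has dense range.

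Let $\mathcal L$ be the linearisation of $(E_\psi)$ at $(\Phi_0,H_0)$, and suppose that $\mathcal L(\dot\Phi,\dot H)=(y_1,y_2)$ with $(\dot\Phi,\dot H)$ smooth. The function $\dot H-d\mathcal H(\dot\Phi,\dot H)$ solves the linearised Dirichlet problem with source $y_2$ and zero boundary values. Hence
$$\|\Lambda(\dot\Phi,\dot H)-y_1\|_{L^6}\leq C\|y_2\|_{L^3}.$$
By Lemma~\ref{dense}, $(y_1,y_2)$ can be taken arbitrarily close to any $(y,0)\in L^6\times L^3$. This proves the claim.

From now on, $(\Phi,B)=(\Phi_0,H_0)+Ry$ with $\|y\|_{L^6}\leq\tau$. Then
\begin{equation}\label{rem}
\Phi_\bz-\mathcal F(\Phi,B)=y-\mathcal R(y),
\end{equation}
where $\mathcal R$ is continuous and compact, and $\|\mathcal R(y)\|=o(\|y\|)$. We take $\tau$ so small that $\|\mathcal R(y)\|\leq\tau/2$ and $B>0$.

{\em Step 2: the necks.} Choose $\Xi_0\in\C^2$ with $\det(\Phi_0,\Xi_0)\neq0$ at each of the finitely many zeros of $\psi$ in $D$. For $\|x\|_{L^6}\leq\tau$ and $\ep>0$, put
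$$\Xi=\Xi_0+\mathcal Cx,\qquad\Psi=\psi\Phi+\ep\,\Xi .$$
If $\tau$ is small, $\Phi$ and $\Xi$ are linearly independent on a fixed neighbourhood of the zeros of $\psi$, and $|\psi\Phi|$ is bounded below outside it. So $\Psi$ vanishes nowhere on $\cD$ for small $\ep$, and we may define
$$H=\sH\big(P(\Psi),|\Psi|^4,B\big).$$
By~\eqref{convex}, $H$ is bounded independently of $\ep$, $x$ and $y$.

Let $\chi$ be the characteristic function of $Z_\ep=\{|\psi|<\ep^{1/3}\}$. We will solve
\begin{equation}\label{split}
\Phi_\bz=(1-\chi)\,\frac{F(\Psi,H)}{\psi},\qquad\Xi_\bz=\chi\,\frac{F(\Psi,H)}\ep .
\end{equation}
These two equations imply $\Psi_\bz=F(\Psi,H)$, so $(\Psi,H)$ will solve $(E_1)$. By~\eqref{rem}, they say that $(y,x)$ is a fixed point of
$$T_\ep(y,x)=\Big(\mathcal R(y)+(1-\chi)\frac{F(\Psi,H)}\psi-\mathcal F(\Phi,B),\ \ \chi\,\frac{F(\Psi,H)}\ep\Big).$$
For fixed $\ep$, the map $T_\ep$ is continuous. It is also compact, since $\Psi$ and $H$ range over bounded sets of $W^{1,6}$.

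{\em Step 3: the fixed point.} All the following estimates are uniform in $x$ and $y$. On $Z_\ep$ we have $|\Psi|\leq C\ep^{1/3}$, so $|F(\Psi,H)|\leq C\ep$. The second component of $T_\ep$ thus has norm at most $C|Z_\ep|^{1/6}$, which tends to $0$.

Outside $Z_\ep$, write $\Psi=\psi\widetilde\Phi$ with $\widetilde\Phi=\Phi+\ep\,\Xi/\psi$. Then
$$|\widetilde\Phi-\Phi|\leq C\ep^{2/3},\qquad|\widetilde\Phi_z-\Phi_z|\leq\ep^{2/3}|\Xi_z|+C\ep^{1/3}.$$
By~\eqref{homog}, $P(\Psi)=P(\widetilde\Phi)$ there, so $\|P(\Psi)-P(\Phi)\|_{L^3(D\setminus Z_\ep)}\leq C\ep^{1/3}$. Also $|\Psi|^4-|\psi\Phi|^4=O(\ep)$ on $D$. Lemma~\ref{screen} shows that $H-\mathcal H(\Phi,B)\to0$ in $W^{1,2}$, hence in $L^6$.

Again by~\eqref{homog}, $F(\Psi,H)/\psi=\bar\psi^2F(\widetilde\Phi,H)$ outside $Z_\ep$. On $Z_\ep$ we have $|\mathcal F(\Phi,B)|\leq C\ep^{2/3}$. Consequently
$$\Big\|(1-\chi)\frac{F(\Psi,H)}\psi-\mathcal F(\Phi,B)\Big\|_{L^6}\longrightarrow0\quad\text{as }\ep\to0 .$$

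So, for each small $\tau$, some $\ep\leq\tau$ makes $T_\ep$ preserve the product of the two closed balls of radius $\tau$. Schauder's theorem provides a fixed point. The resulting solution $(\Psi,H)$ is smooth in $D$, by Lemma~\ref{reg}. It satisfies $0\leq H\leq\max_{\partial D}B$, and $H=B>0$ on $\partial D$. So $H>0$ by the strong maximum principle.

As $\tau\to0$, we have $\Psi\to\psi\Phi_0$ and $B\to H_0$ uniformly. The last assertion of the proposition follows from Lemma~\ref{reg}.
\end{proof}

\begin{remark}
This is where the square $\varphi=\psi^2$ is needed. The branch points of Section~3 are zeros of a single-valued spinor, and a map from a surface to $\C^2$ can be pushed off the origin.
\end{remark}

\section{The limit}

Fix an open set $\Omega\subset N$ and a number $h_1>k$.

\begin{definition}
A conformal $\lambda$-biminimal immersion $f$, defined near $\cD_r$, is {\em admissible on $\cD_r$} if:
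\begin{enumerate}
\item[(a)] $f(\cD_r)\subset\Omega$, and $0<H<h_1$ on $\cD_r$;
\item[(b)] at each point of $\partial D_r$, we have $H>k$ and the mean curvature sphere is contained in $\Omega$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{step}
Let $f$ be admissible on $\cD_r$, with spinor $\Psi$. Let $0<s<r$, $\kappa>0$ and $L_0>0$. There are $r'\in(s,r)$ and an immersion $f'$, admissible on $\cD_{r'}$, whose spinor $\Psi'$ satisfies
$$f'(0)=f(0),\qquad|\Psi'-\Psi|<\kappa\ \text{ on }\cD_s,\qquad L(\Psi',r')>L_0 .$$
\end{proposition}

\begin{proof}
Propositions~\ref{complete} and~\ref{unbranch} hold on any disc $D_r$, after a dilation of the coordinate. Choose $s_1\in(s,r)$ such that the conditions of (b) hold on the whole annulus $s_1\leq|z|\leq r$. The union of the corresponding spheres is a compact subset of $\Omega$.

Apply Proposition~\ref{complete} on $D_r$, with $t$ small. The branched surface $f_t$ has $0<H_t<h_1$ on $D_r$, and $|\psi_t\Phi_t-\Psi|<\kappa$ on $\cD_s$. By (i) and (ii), it satisfies the conditions of (b) for $s_1\leq|z|<r$. Since each point of the surface lies on its mean curvature sphere, $f_t$ maps this annulus into $\Omega$. By (i), it also maps $\cD_{s_1}$ into $\Omega$.

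Now choose $s_1<r'<r''<r$ such that $L(\psi_t\Phi_t,r')>L_0$ and $\psi_t$ has no zero on $\partial D_{r'}\cup\partial D_{r''}$. Apply Proposition~\ref{unbranch} on $D_{r''}$, and normalise the resulting immersions to take the value $f(0)$ at $0$. These immersions and their spinors converge uniformly on $\cD_{r'}$, and smoothly near $\partial D_{r'}$. Their mean curvatures are positive, and eventually smaller than $h_1$. So all but finitely many of them have the required properties.
\end{proof}

\begin{theorem}\label{approx}
Let $f_0$ be admissible on $\cD$, and let $0<s<1$. Then $f_0|_{\cD_s}$ is a smooth limit of complete conformal $\lambda$-biminimal immersions $f:D_{s_\infty}\to N$, with $s<s_\infty<1$, such that
$$f(D_{s_\infty})\subset\overline\Omega,\qquad0<H\leq h_1 .$$
\end{theorem}

\begin{proof}
Fix $\kappa\in(0,1]$. Put $r_0=1$, choose $s_0\in(s,1)$, and let $\Psi_0$ be the spinor of $f_0$. Proposition~\ref{step} inductively provides radii $s_j<s_{j+1}<r_{j+1}<r_j$ and immersions $f_j$, admissible on $\cD_{r_j}$, such that $f_j(0)=f_0(0)$, $L(\Psi_j,s_j)\geq j$ and
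$$\sup_{\cD_{s_j}}|\Psi_{j+1}-\Psi_j|\leq2^{-j-2}\,\kappa\,\min_{i\leq j}\ \min_{\cD_{s_i}}|\Psi_i| .$$
At each stage, $s_{j+1}$ is chosen after $f_{j+1}$, close to $r_{j+1}$.

Let $s_\infty=\lim s_j$. All the $\Psi_j$ are defined on $D_{s_\infty}$, where they converge locally uniformly to a spinor $\Psi$ with
$$|\Psi-\Psi_i|\leq\tfrac\kappa2|\Psi_i|\quad\text{on }\cD_{s_i},\ \text{ for every }i .$$
In particular $\Psi$ vanishes nowhere. By Lemma~\ref{reg}, the $f_j$ converge smoothly on compact sets to a $\lambda$-biminimal immersion $f$. Its image lies in $\overline\Omega$, and $0\leq H\leq h_1$.

Moreover $L(\Psi,s_i)\geq i/4$ for all $i$. So every divergent path has infinite length, and $f$ is complete.

As $\kappa\to0$, we have $\Psi\to\Psi_0$ uniformly on $\cD_{s_0}$. By Lemma~\ref{reg}, $f\to f_0$ smoothly on $\cD_s$. For small $\kappa$ we thus have $H(0)>0$, and the strong maximum principle applied to~\eqref{bimin} gives $H>0$ everywhere.
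\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A geodesic sphere has $h>k$. By Example~\ref{local}, there is a $\lambda$-biminimal immersion of a small disc with $H(0)=h$. After an isometry of $N$, its mean curvature sphere at $0$ is $\Sigma$.

Let $\Omega$ be the open $\eta/2$-neighbourhood of $\Sigma$, and let $h_1=h+\eta/2$. By continuity, the immersion is admissible on a sufficiently small closed disc. After a dilation of the coordinate, Theorem~\ref{approx} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyp}]
Take the product of a surface of $\R^3$ given by Theorem~\ref{main} with $\R^{m-2}$. It is complete, and the functions $\tr A$ and $|A|^2$ are pulled back from the surface. So Equation~\eqref{bimin} still holds.
\end{proof}

\begin{remark}
i) The restriction $m\geq2$ is necessary. For a plane curve, Equation~\eqref{bimin} reads $H''=H^3+\lambda H$, which has no non-zero solution on the whole line. So Conjecture~\ref{conj} holds for hypersurfaces of $\R^{m+1}$ exactly when $m=1$.
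\newline ii) In Theorem~\ref{maeta}, properness cannot be replaced by completeness, even if one adds that the image and the mean curvature are bounded and that the codimension is one. In particular, a proof of Chen's conjecture for complete submanifolds has to use the tangent part of the biharmonic equation.
\end{remark}

Our surfaces are obtained by opening branch points, and no attempt is made to control their self-intersections. We do not know whether a complete {\em embedded} $\lambda$-biminimal surface of $\R^3$, with $\lambda\geq0$, must be minimal.

\end{document}
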